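\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Irregular Calabi--Yau cones with affine smoothings in every dimension}
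\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $r$, all but finitely many of the Cho--Futaki--Ono cones with parameters $(r,s)$ are irregular, and that there are no exceptions when $r=1$. More generally, every smoothable toric Calabi--Yau cone whose toric diagram is a pentagon is irregular. For $r\geq2$ and $s$ large, the Reeb field has rank three and the volume has algebraic degree at least five, contrary to a conjecture of Martelli--Sparks--Yau. We also construct, in every complex dimension $n\geq3$, infinitely many pairwise non-homeomorphic affine Calabi--Yau manifolds that are asymptotic to irregular cones with smooth link.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A complete Ricci-flat K\"ahler manifold with trivial canonical bundle is called an \emph{asymptotically conical} (AC) Calabi--Yau manifold if it converges at a polynomial rate, with all derivatives, to a Calabi--Yau cone with smooth link. Its volume growth is then Euclidean and its curvature decays quadratically. Conlon--Hein \cite{CH24} showed that these manifolds are exactly the K\"ahler crepant resolutions of suitable deformations of their cones. The Reeb field of the cone generates a compact torus, whose dimension we call the \emph{rank}. The cone is \emph{irregular} if its rank is at least two.

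\subsection{Main results}
For some time, the only known \emph{affine} AC Calabi--Yau manifold with an irregular cone was the threefold of \cite{CH15}, and \cite[Section 1.4, Question 1]{CH24} asks for more. Conlon--Nghiem \cite{CN} found infinitely many by using a family of toric cones due to Cho--Futaki--Ono \cite{CFO08}. For integers $r,s\geq1$, set $H=\binom{r+2}{2}+s$ and let $\Pcal^{r,s}$ be the lattice polygon with vertices
\[
(0,1),\qquad \Bigl(k,\tbinom{k+1}{2}\Bigr),\qquad \Bigl(r+1-k,\,H-\tbinom{k+1}{2}\Bigr),\qquad 0\leq k\leq r.
\]
Let $C^{r,s}$ be the associated three-dimensional toric Calabi--Yau cone. By \cite[Theorem A]{CN}, every $C^{r,s}$ is the asymptotic cone of an affine AC Calabi--Yau threefold, and $C^{r,s}$ is irregular if $r=1$ and $s\equiv2\pmod 5$. Cho--Futaki--Ono expected most members of their family to be irregular. Our first theorem removes the congruence condition and treats every value of $r$.

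\begin{mtheorem}[Irregularity of the Cho--Futaki--Ono cones]\label{thmA}\
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The cone $C^{1,s}$ is irregular for every $s\geq1$.
\item For every $r\geq2$, there is an integer $s_0(r)$ such that for all $s\geq s_0(r)$, the cone $C^{r,s}$ is irregular of rank three, and the volume of its link divided by $\pi^3$ is an algebraic number of degree at least five.
\end{enumerate}
\end{mtheorem}

Martelli--Sparks--Yau \cite[equation (1.19)]{MSY08} conjectured that the normalized volume of a Calabi--Yau cone of dimension $n$ and rank $k$ has degree $(n-1)^{k-1}$. For $n=3$ this is at most four, so part (b) disproves the conjecture. The polynomial of degree eight in \cite[Proposition 5.5]{CN} already points in this direction, although it is not shown there to be irreducible.

Theorem \ref{thmA} falls short of the statement that \emph{every} $C^{r,s}$ is irregular. For each $r\geq2$ it leaves finitely many values of $s$ undecided, and we give no explicit bound for $s_0(r)$. For pentagons, on the other hand, we obtain a complete answer, which contains part (a).

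\begin{mtheorem}[Smoothable pentagons are irregular]\label{thmB}
Every smoothable three-dimensional toric Calabi--Yau cone whose toric diagram is a pentagon is irregular.
\end{mtheorem}

Toric cones cannot give examples in dimension $n\geq4$, because isolated toric Gorenstein singularities are then rigid \cite{Alt97}. Our last theorem shows that examples nevertheless exist in all dimensions.

\begin{mtheorem}[Examples in every dimension]\label{thmC}
Let $n=m+1\geq3$ and $j\geq2$, and let $g(z_1,\dots,z_m)$ be a homogeneous polynomial of degree $d=mj$ that defines a smooth hypersurface in $\Pbb^{m-1}$. Let $\Cbb^*$ act on $(u,v,z_0,z_1,\dots,z_m)\in\Cbb^{m+3}$ with weights $(1,-1,-m,1,\dots,1)$, and set
\[
C_0=\{uv-z_0^jg=0\}/\!/\Cbb^*,\qquad M=\{uv-z_0^jg=1\}/\Cbb^*.
\]
Then $C_0$ is an irregular $n$-dimensional Calabi--Yau cone with smooth link, and the smooth affine variety $M$ carries an AC Calabi--Yau metric with asymptotic cone $C_0$. For fixed $n$, different values of $j$ give non-homeomorphic manifolds $M$.
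\end{mtheorem}

We know of no earlier example of this kind with $n\geq4$. Affine Calabi--Yau manifolds with an irregular tangent cone whose link is \emph{singular} appear in \cite{Ngh24,CCR26}, and non-toric irregular cones of dimension three appear in \cite{Sus18}.

The proofs do not use computer algebra. They decide irregularity by Runge's method \cite{Run87,Lev08}, which plays a small absolute value against integrality. For Theorems \ref{thmB} and \ref{thmC}, we find an explicit function of the Reeb field that would be a nonzero integer of absolute value less than one if the cone were quasi-regular. For Theorem \ref{thmA}(b), we combine Runge's method with a $p$-adic analytic continuation that locates some Galois conjugates of the Reeb field. The cone metric in Theorem \ref{thmC} comes from the theorem of Collins--Sz\'ekelyhidi \cite{CS19}. We verify K-stability by passing to the quotient by the torus, an idea used for related Fano varieties in \cite{CDFKM,Mal24,MW23}.

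\subsection{Outline of paper}
Section \ref{s:prelim} states the results that we quote. Theorem \ref{thmB} is proved in Section \ref{s:B}, Theorem \ref{thmA} in Section \ref{s:A}, and Theorem \ref{thmC} in Section \ref{s:C}. Notation introduced in one of these last three sections is local to that section.

\section{Calabi--Yau cones and their smoothings}\label{s:prelim}

We recall the toric volume function in Section \ref{s:toric}, the stability criterion for cone metrics in Section \ref{s:kstab}, and the existence theorem for AC metrics in Section \ref{s:ac}.

\subsection{Toric Calabi--Yau cones}\label{s:toric}
A \emph{toric diagram} is a convex lattice polygon $\Pcal\subset\Rbb^2$ whose edge vectors $e_1,\dots,e_N$, listed counter-clockwise, are primitive. Let $l_i(x,y)$ be the lattice distance to the $i$-th edge, taken positive inside $\Pcal$, and define
\begin{equation}\label{eq:V}
V(x,y)=\sum_{i\in\Zbb/N\Zbb}\frac{\det(e_i,e_{i+1})}{l_i(x,y)\,l_{i+1}(x,y)}.
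\end{equation}

\begin{theorem}[\cite{MSY06,FOW09,CFO08}]\label{t:toric}
The function $V$ is strictly convex on the interior of $\Pcal$ and has a unique critical point $(x,y)$ there. The affine toric threefold defined by the cone over $\Pcal\times\{1\}$ is a Calabi--Yau cone with Reeb field $3(x,y,1)$, and its link has volume $\pi^3V(x,y)/27$.
\end{theorem}

We call this critical point the \emph{minimizer}. The rank of the cone is the dimension of the $\Qbb$-span of $1,x,y$. By the work of Altmann \cite{Alt97}, the cone is smoothable if and only if $\Pcal$ is a Minkowski sum of primitive lattice segments and unimodular lattice triangles; see \cite[Lemma 5.2]{CN}. It is then the asymptotic cone of an affine AC Calabi--Yau threefold \cite[Theorem 4.3]{CH24}.

\subsection{K-stability}\label{s:kstab}
Let $C_0=\Spec R$ be a normal affine variety of dimension $n$ with an isolated singularity. Suppose that a torus $T$ acts on $C_0$, with weight decomposition $R=\bigoplus_\chi R_\chi$, and that $\xi\in\operatorname{Lie}(T)$ has positive weight on every non-constant eigenfunction. Suppose also that the smooth locus carries a nowhere vanishing $n$-form $\Omega$ which is a $T$-eigenvector of $\xi$-weight $A(\xi)>0$. Set
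\[
\vol(\xi)=\lim_{t\to0^+}t^n\sum_\chi e^{-t\chi(\xi)}\dim R_\chi .
\]

A $T$-equivariant special degeneration of $C_0$ has a normal central fiber $\Spec\gr_wR$. Here $w$ is the $T$-invariant valuation on $\Cbb(C_0)$ obtained by restricting the order of vanishing along the central fiber. The restriction of a divisorial valuation to a subfield is trivial or divisorial \cite[Lemma 4.1]{BHJ17}. We set $A(w)=0$ if $w$ is trivial, and $A(w)=c(1+\ord_E\Omega)$ if $w=c\ord_E$.

Let $\nu$ be the vector field on the central fiber that has weight $i$ on $\gr^i_wR$. The induced volume form has $\nu$-weight $A(w)$, and the Futaki invariant is a positive multiple of the derivative of $A(\xi+\epsilon\nu)^n\vol(\xi+\epsilon\nu)$ at $\epsilon=0$; see \cite[Section 2]{CS19} and \cite{LX18}. We may therefore take it to be the logarithmic derivative
\begin{equation}\label{eq:fut}
\Fut(w)=\frac{nA(w)}{A(\xi)}-\frac1{\vol(\xi)}\lim_{t\to0^+}t^{n+1}\sum_\chi e^{-t\chi(\xi)}\sum_i i\dim\gr^i_wR_\chi .
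\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CS19}}]\label{t:CS}
Suppose that $\Fut(w)\geq0$ for every $T$-equivariant special degeneration, with equality only for product degenerations. Then $C_0$ is a Calabi--Yau cone with Reeb field $n\xi/A(\xi)$.
\end{theorem}

\subsection{AC metrics on smoothings}\label{s:ac}
We use the following special case of \cite[Theorem A]{CH24}.

\begin{theorem}\label{t:CH}
Let a torus $T$ act on an irreducible affine variety $Y$, and let $F$ be a non-constant eigenfunction. Suppose that $C_0=F^{-1}(0)$ is a Calabi--Yau cone on which $T$ acts effectively as the complexification of the torus generated by the Reeb field $\xi$. Suppose also that $\xi$ has positive weight on every non-constant eigenfunction on $Y$. If $M=F^{-1}(1)$ is smooth, then $M$ carries an AC Calabi--Yau metric with asymptotic cone $C_0$.
\end{theorem}

Indeed, $M$ is a deformation of negative $\xi$-weight in the sense of \cite[Section 1.2.3]{CH24}. In that definition, take rational $\xi_i\to\xi$ and $(W_i,p_i)=(Y,F)$ for all $i$. The numbers $-\lambda_i$ are then at least the $\xi_i$-weights of $F$, which have a positive limit.

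\section{Theorem \ref{thmB}}\label{s:B}

We derive the equations for the minimizer of a smoothable pentagon in Section \ref{s:B1}. We then estimate one linear function of the minimizer, over $\Rbb$ in Section \ref{s:B2} and over each $\Qbb_p$ in Section \ref{s:B3}.

\subsection{The equations for the minimizer}\label{s:B1}
The number of edges of a toric diagram is the sum of the numbers of edges of its lattice summands, where a segment counts as two. A smoothable pentagon is therefore the sum of a unimodular triangle and a primitive segment that is not parallel to any side of the triangle. The determinants of the segment with the three sides are nonzero and sum to zero, so two of them have the same sign. Hence, up to lattice equivalence, the pentagon is
\[
\Conv\{(0,0),(1,0),(0,1)\}+\Conv\{(0,0),(\alpha,\beta)\},\qquad 1\leq\alpha\leq\beta,\quad\gcd(\alpha,\beta)=1.
\]
The case $\alpha=\beta=1$ is the anti-canonical cone over the blowup of $\Pbb^2$ at two points, which is irregular \cite[equation (3.48)]{MSY06}. From now on, $\alpha<\beta$. Set $\gamma=\alpha+\beta\geq3$ and
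\[
z=\frac{x+y-1}{\gamma},\qquad w=1-z,\qquad u=x-\alpha z,\qquad v=y-\beta z.
\]
Then $u+v=1$, and we use $(u,z)$ as coordinates. The lattice distances to the edges are $y,\gamma v,\gamma w,\gamma u,x$, so \eqref{eq:V} gives
\begin{equation}\label{eq:pent}
\gamma V=\frac{\gamma}{xy}+\frac{\beta}{yv}+\frac{\alpha}{xu}+\frac1{uvw}
=\frac1z\Bigl(\frac1{uvw}-\frac1{xy}\Bigr)=\frac{N}{uvwxy},
\end{equation}
where $N=uv+\beta x+\alpha v$.

In the rest of this section, all quantities are evaluated at the minimizer, where $x,y,u,v,w,N$ are positive. The equation $\partial_z\log V=0$ reads
\begin{equation}\label{eq:Ez}
\frac{\alpha\beta}{N}+\frac1w=\frac\alpha x+\frac\beta y .
\end{equation}
We have $\alpha\beta/N<\alpha/x$. If $z\leq0$, then also $1/w\leq1<\beta/y$, since $y\leq v<1$. This contradicts \eqref{eq:Ez}, so $z>0$. Define
\[
a=\frac ux\in(0,1),\qquad b=\frac vy\in(0,1),\qquad\delta=u-v,\qquad D=\gamma\delta .
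\]
Differentiating the middle expression in \eqref{eq:pent} with respect to $u$ and $z$, we find that
\begin{align}
\delta&=wa^2b^2(x-y),\label{eq:E1}\\
\frac{1-2z}{w^2}&=ab(3-a-b).\label{eq:E2}
\end{align}

\subsection{The real estimate}\label{s:B2}

\begin{lemma}\label{l:real}
We have $0<|D|<1/9$.
\end{lemma}

\begin{proof}
By \eqref{eq:E2},
\[
\frac{z^2}{w^2}=1-ab(3-a-b)=(1-b)^2+b(1-a)(2-a-b),
\]
so that
\begin{equation}\label{eq:zw}
z\geq w(1-b).
\end{equation}
Let $\theta=wa^2b^2$, so that $0<\theta<b$. Since $x-y=\delta-(\beta-\alpha)z$, equation \eqref{eq:E1} gives $(1-\theta)\delta=-\theta(\beta-\alpha)z$. In particular, $D\neq0$. Using $\beta zb=v(1-b)$ and \eqref{eq:zw}, we obtain
\[
|D|=\frac{(\beta^2-\alpha^2)z\theta}{1-\theta}<\frac{\beta^2zwa^2b^2}{1-b}=\frac{w(1-b)}{z}\,a^2v^2\leq(av)^2 .
\]
Thus $|D|<1$, so $|\delta|<1/3$ and $v<2/3$. As $1-b=\beta z/y$, inequality \eqref{eq:zw} says that $v+\beta z\geq\beta(1-z)$. Since $\beta\geq2$, it follows that $z\geq\frac12-\frac v{2\beta}>\frac13$. Therefore
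\[
av=\frac{u(1-u)}{u+\alpha z}<\frac{u(1-u)}{u+1/3}\leq\frac13,
\]
where the last inequality is equivalent to $(3u-1)^2\geq0$.
\end{proof}

\subsection{The integrality statement}\label{s:B3}

\begin{lemma}\label{l:padic}
If the minimizer is rational, then $9D\in\Zbb$.
\end{lemma}

\begin{proof}
We first combine the two equations. Since $ab(x-y)=u(a+b)-a$ and $\delta=2u-1$, we can rewrite \eqref{eq:E1} and \eqref{eq:E2} as
\[
\frac1w\Bigl(2-\frac1u\Bigr)=ab\Bigl(a+b-\frac1x\Bigr),\qquad\frac1w\Bigl(2-\frac1w\Bigr)=ab(3-a-b).
\]
Adding these gives the first of the following identities, and the second follows by symmetry:
\begin{equation}\label{eq:key}
ab\Bigl(3-\frac1x\Bigr)=\frac1w\Bigl(4-\frac1w-\frac1u\Bigr),\qquad
ab\Bigl(3-\frac1y\Bigr)=\frac1w\Bigl(4-\frac1w-\frac1v\Bigr).
\end{equation}

Let $p$ be any prime, let $|\cdot|$ denote the $p$-adic absolute value, and suppose that $|9D|>1$. Then $|9\delta|>1$, and so $|u|=|v|\geq|\delta|>1$.

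We claim that $|z|\geq|u|$. Otherwise $|x|=|y|=|u|$ and $|N|=|u|^2$, so \eqref{eq:Ez} gives $|w|\geq|u|$. Then $|z|=|1-w|\geq|u|$, a contradiction. Hence $|w|=|z|\geq|u|>1$, and consequently $|x-y|\leq|w|$.

Next, $x+y=1+\gamma z$, and $|\gamma z|\geq|\gamma u|\geq|D|>1/|9|$. Thus $|3x|>1$ or $|3y|>1$, and so one of $3-1/x$ and $3-1/y$ has absolute value $|3|$. Both right-hand sides in \eqref{eq:key} have absolute value at most $1/|w|$. It follows that $|ab|\leq1/|3w|$, and \eqref{eq:E1} yields
\[
|\delta|=|w|\,|ab|^2\,|x-y|\leq\frac1{|9|}.
\]
This contradicts $|9\delta|>1$. Hence $9D$ is $p$-integral for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemmas \ref{l:real} and \ref{l:padic}, the minimizer is not rational. The cone is therefore irregular by Theorem \ref{t:toric}.
\end{proof}

\section{Theorem \ref{thmA}}\label{s:A}

Each $\Pcal^{1,s}$ is a smoothable pentagon by \cite[Theorem A]{CN}, so part (a) follows from Theorem \ref{thmB}. For part (b), we fix $r\geq2$. In Section \ref{s:A1} we place the minimizers for large $s$ on an algebraic curve. In Section \ref{s:A2} we find further points of this curve above $s=\infty$, and in Section \ref{s:A3} we conclude by Runge's method.

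\subsection{The curve of critical points}\label{s:A1}
In counter-clockwise order, the lattice distances to the edges of $\Pcal^{r,s}$ are $x,l_1,\dots,l_r,l_*,l'_1,\dots,l'_r,l'_*$, where
\begin{align*}
l_j&=y-jx+\tbinom j2, & l_*&=y-\tbinom{r+1}2-(r+s+1)(x-r),\\
l'_j&=H-y-j(r+1-x)+\tbinom j2, & l'_*&=1+(r+s)x-y .
\end{align*}
Formula \eqref{eq:V} becomes
\[
V=\frac1{xl_1}+\frac1{xl'_*}+\frac{s+1}{l_rl_*}+\frac{r+s}{l_*l'_1}+\frac s{l'_rl'_*}+\sum_{j=1}^{r-1}\Bigl(\frac1{l_jl_{j+1}}+\frac1{l'_jl'_{j+1}}\Bigr).
\]
Introduce the variables
\[
\tau=\frac1s,\qquad y=\frac{s(1+\eta)}2,\qquad x_0=\frac{r+1}2,\qquad\zeta=2(x-x_0)-\eta,
\]
and write $L_j,L_*,L'_j,L'_*$ for $2\tau$ times $l_j,l_*,l'_j,l'_*$. These lie in $\Zbb[x,\eta,\tau]$, and at $\tau=0$ they are
\begin{equation}\label{eq:L0}
L_j=1+\eta,\qquad L_*=r-\zeta,\qquad L'_j=1-\eta,\qquad L'_*=r+\zeta .
\end{equation}
Since $L_1+L'_*=2x(1+(r-1)\tau)+2\tau$, the function $F=V/(4\tau)$ of $(x,\eta,\tau)$ is given by
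\begin{equation}\label{eq:F}
\begin{split}
F={}&\frac{1+(r-1)\tau+\tau/x}{L_1L'_*}+\frac{1+\tau}{L_rL_*}+\frac{1+r\tau}{L_*L'_1}+\frac1{L'_rL'_*}\\
&+\tau\sum_{j=1}^{r-1}\Bigl(\frac1{L_jL_{j+1}}+\frac1{L'_jL'_{j+1}}\Bigr).
\end{split}
\end{equation}
Its restriction to $\tau=0$ is
\[
F_0=\frac{4r}{(1-\eta^2)(r^2-\zeta^2)},
\]
which has a nondegenerate critical point at $(x,\eta)=(x_0,0)$.

Let $Z$ be the scheme over $\Qbb$ defined by $\partial_xF=\partial_\eta F=0$ in the open subset of $\mathbb{A}^3$ where the denominators in \eqref{eq:F} do not vanish. By nondegeneracy, $\tau\colon Z\to\mathbb{A}^1$ is \'etale at $(x_0,0,0)$. Hence exactly one irreducible component $Z_0$ of $Z$ passes through this point, and it is a curve. Let $\Gamma$ be its smooth projective model, and let $Q\in\Gamma(\Qbb)$ be the point above $(x_0,0,0)$. Then $s$ has a simple pole at $Q$.

For large $s$, the unique point of $\Gamma$ near $Q$ with $\tau=1/s$ is real. By \eqref{eq:L0}, it defines an interior point of $\Pcal^{r,s}$. This point is critical for $V$, so it is the minimizer.

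\subsection{Further points at infinity}\label{s:A2}
The curve $Z$ may be reducible, so we need a way to recognize points on the component $Z_0$. Modulo a prime that divides $x_0$, the point $Q$ lies on the line $x=0$, along which $F$ has a pole. We use this to continue the branch at $Q$ to that line $p$-adically.

\begin{prop}\label{p:link}
There are two points $Q_+,Q_-\in\Gamma(\Cbb)$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The function $s$ has a double pole at $Q_\pm$.
\item We have $x(Q_\pm)=0$, and $\eta(Q_\pm)$ are the two roots of
\begin{equation}\label{eq:quad}
2\eta^2+(3r+1)\eta-(r+1)=0 .
\end{equation}
\item The function $F$ is regular at $Q_\pm$, and $F-F(Q_\pm)$ is a local parameter there.
\item The values $F(Q)$, $F(Q_+)$, $F(Q_-)$ are distinct.
\end{enumerate}
\end{prop}

\begin{proof}
Since $r\geq2$, there is a prime $p$ with $x_0\in p\Zbb_p$. Then $r\equiv-1\pmod p$. Moreover, $(r^2+1)/2$ is a unit of $\Zbb_p$: it is congruent to $1$ if $p$ is odd, and it is odd if $p=2$.

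Let $\Ocal=\Zbb_p[[x,\eta,\tau]]$. The element $\zeta$ lies in the maximal ideal of $\Ocal$, so by \eqref{eq:L0} all of $L_j,L_*,L'_j,L'_*$ are units. Thus \eqref{eq:F} shows that
\[
F=F_0+\frac{\tau K}{x},\qquad K\in\frac1{L_1L'_*}+x\Ocal .
\]
In particular, $K$ is a unit. Direct differentiation gives
\[
\partial_xF_0=16U_1\zeta,\qquad\partial_\eta F_0=16U_2\Phi,
\]
where $U_1=r(1-\eta^2)^{-1}(r^2-\zeta^2)^{-2}$ and $U_2=U_1/(1-\eta^2)$ are units, and
\[
\Phi=\frac{\eta(r^2-\zeta^2)-\zeta(1-\eta^2)}2=\frac{r^2+1}2\,\eta-(x-x_0)+\eta\zeta(\eta-x+x_0).
\]
After the substitution $\tau=16x^2\sigma$, the equations $\partial_xF=\partial_\eta F=0$ become
\begin{equation}\label{eq:system}
U_1\zeta+\sigma(x\,\partial_xK-K)=0,\qquad U_2\Phi+x\sigma\,\partial_\eta K=0 .
\end{equation}
The left-hand sides lie in the maximal ideal $(p,x,\eta,\sigma)$ of $\Zbb_p[[x,\eta,\sigma]]$. Modulo this ideal, their Jacobian matrix with respect to $(\eta,\sigma)$ is
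\[
\begin{pmatrix}-U_1&-K\\ U_2(r^2+1)/2&0\end{pmatrix},
\]
which is invertible. By Hensel's lemma, \eqref{eq:system} has a solution $\eta(x),\sigma(x)$ in the maximal ideal of $\Zbb_p[[x]]$. For each $x\in p\Zbb_p$, its value is the only solution with $\eta,\sigma\in p\Zbb_p$. Since $(\eta,\sigma)=(0,0)$ is a solution for $x=x_0$, we have $\eta(x_0)=\sigma(x_0)=0$.

The arc $x\mapsto(x,\eta(x),16x^2\sigma(x))$, for $x\in p\Zbb_p\setminus\{0\}$, thus lies in $Z(\Qbb_p)$ and passes through $(x_0,0,0)$. For $x$ close to $x_0$ it lies in $Z_0$. A nonzero element of $\Zbb_p[[x]]$ has only finitely many zeros in $p\Zbb_p$, so every polynomial that vanishes on $Z_0$ vanishes identically along the arc. As $x$ is transcendental, the arc therefore defines an embedding
\[
\Qbb(\Gamma)\hookrightarrow\Qbb_p((x)).
\]
This embedding determines a point $Q'\in\Gamma(\Qbb_p)$ at which $x$ is a local parameter. The point $Q'$ is algebraic over $\Qbb$, because $x(Q')=0$.

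At $x=0$, the second equation in \eqref{eq:system} says that
\[
0=2\Phi(0,\eta)=-(1+\eta)\bigl(2\eta^2+(3r+1)\eta-(r+1)\bigr).
\]
Since $1+\eta(0)$ is a unit, $\eta(0)$ is a root of \eqref{eq:quad}. The discriminant $9r^2+14r+9$ lies strictly between $(3r+2)^2$ and $(3r+3)^2$, so $\eta(0)$ is irrational. In particular, $\zeta=-(r+1)-\eta(0)\neq0$ at $Q'$. The first equation in \eqref{eq:system} now gives $\sigma K=U_1\zeta\neq0$ at $Q'$. Hence $\tau=16x^2\sigma$ has a double zero there. Along the arc we have $F=F_0+16x\sigma K$, so
\[
\frac{dF}{dx}\Big|_{x=0}=16U_1\zeta+16\sigma K=32\sigma K\neq0 .
\]
Let $Q_\pm\in\Gamma(\Cbb)$ be conjugates of $Q'$ at which $\eta$ takes the values of the two roots of \eqref{eq:quad}. Then (i)--(iii) hold.

Finally, $F(Q)=4/r>0$, while $F(Q_\pm)=-4r/\psi(\eta(Q_\pm))$, where
\[
\psi(\eta)=(1-\eta)(1+\eta)^2(2r+1+\eta).
\]
The two roots of \eqref{eq:quad} are the points at which $\psi$ attains its positive maxima on $(-1,1)$ and on $(-2r-1,-1)$. The first maximum is less than $\frac{64}{27}(r+1)$. The second is at least $\psi(-r-1)=r^3(r+2)\geq8(r+2)$. This proves (iv).
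\end{proof}

\subsection{Proof of Theorem \ref{thmA}(b)}\label{s:A3}
The next lemma is a classical consequence of Runge's method; much more general statements are due to Sprind\v{z}uk \cite{Spr83}, Bombieri \cite{Bom83} and D\`ebes \cite{Deb86}. We include the short proof.

\begin{lemma}\label{l:runge}
Let $\Gamma$ be a smooth irreducible projective curve over $\Qbb$, and let $s\in\Qbb(\Gamma)$ have a simple pole at a point $Q\in\Gamma(\Qbb)$. Then for every sufficiently large integer $k$, the fiber $s^{-1}(k)$ is a single Galois orbit.
\end{lemma}

\begin{proof}
By Riemann--Roch, there is a nonzero $f\in\Qbb(\Gamma)$ that is regular away from $Q$ and vanishes at every other pole of $s$. It is integral over $\Qbb[s]$. After multiplying it by a nonzero integer, we may assume that it is integral over $\Zbb[s]$.

For large $k$, the fiber contains no zero of $f$. Exactly one of its points is close to $Q$. Each of the others is close to another pole of $s$, and so satisfies $|f|<1$. The product of the values of $f$ over a Galois orbit in the fiber is a nonzero integer. Hence every orbit contains the point close to $Q$.
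\end{proof}

We apply the lemma to the curve of Section \ref{s:A1}. For every large integer $s$, all points of the fiber above $s$ are Galois conjugates of the minimizer of $\Pcal^{r,s}$. By Proposition \ref{p:link}(i), this fiber contains one point close to $Q$, two points close to $Q_+$, and two points close to $Q_-$.

In the $(x,\eta)$-plane, the images of $Q,Q_+,Q_-$ are $(x_0,0)$ and two distinct points of the line $x=0$. These are not collinear. So for large $s$, the conjugates of the minimizer are not collinear either. A linear relation over $\Qbb$ between $1,x,y$ at the minimizer would give one between $1,x,\eta$, and would hold at all of its conjugates. Hence no such relation exists, and $C^{r,s}$ has rank three.

By Proposition \ref{p:link}(iii) and (iv), $F$ takes five distinct values at the five points above when $s$ is large. These values are conjugates of the value of $F=sV/4$ at the minimizer. The number $V/27$ therefore has degree at least five. \qed

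\section{Theorem \ref{thmC}}\label{s:C}

We describe the varieties $C_0$ and $M$ in Section \ref{s:C1}. In Section \ref{s:C2} we find the volume minimizer and show that it is irrational. We prove K-stability in Section \ref{s:C3} and finish the proof in Section \ref{s:C4}. We keep the notation of Theorem \ref{thmC} and write $z=(z_1,\dots,z_m)$.

\subsection{The cone and its smoothing}\label{s:C1}
Let $Y=\Cbb^{m+3}/\!/\Cbb^*$, let $o\in Y$ be the image of the origin, and let $F=uv-z_0^jg$, which is a function on $Y$. The preimage of $o$ is
\[
\{u=0,\ z=0\}\cup\{v=z_0=0\}.
\]
Outside this set all orbits are closed, and the action is free because every positive weight equals $1$. Hence $Y\setminus\{o\}$ is smooth of dimension $n+1$.

If $dF=0$, then $u=v=0$ and $z_0^j\,dg=0$. As $g$ defines a smooth hypersurface, this forces $z_0=0$ or $z=0$, so the point lies above $o$. Consequently, $M=F^{-1}(1)$ and $C_0\setminus\{o\}$ are smooth of dimension $n$. The hypersurface $\{F=0\}\subset\Cbb^{m+3}$ is irreducible and smooth in codimension one. It is therefore normal, and so is its quotient $C_0$.

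The weights of the action sum to zero, so the Poincar\'e residue form on $\{F=0\}$ is invariant. Its contraction with the generator of the action descends to a nowhere vanishing $n$-form $\Omega$ on $C_0\setminus\{o\}$.

Setting $z_0=1$ identifies an open subset of $C_0$ with $\{uv=g(z)\}/\mu_m$, where $\mu_m$ is the group of $m$-th roots of unity. In this chart, up to a constant,
\begin{equation}\label{eq:Omega}
\Omega=\frac{du}u\wedge dz_1\wedge\dots\wedge dz_m .
\end{equation}
Let $S_k$ be the space of forms of degree $k$ in $z$. The coordinate ring of $\{F=0\}$ is free over $\Cbb[z_0,z]$ with basis $1,u,v,u^2,v^2,\dots$. Taking invariants and setting $z_0=1$, we see that the coordinate ring of $C_0$ is
\begin{equation}\label{eq:R}
R=\bigoplus_{\substack{k\geq0,\ a\geq-k\\ a+k\equiv0\ (\mathrm{mod}\ m)}}R_{a,k},\qquad R_{a,k}=u^{a_+}v^{a_-}S_k,
\end{equation}
where $a_\pm=\max(\pm a,0)$.

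Let $(\Cbb^*)^2$ act on $u,v,z_0,z_i$ with weights $(1,0),(-1,d),(0,0),(0,1)$ respectively, and let $T$ be its quotient that acts effectively on $Y$. The eigenfunction $F$ has the same weight as $uv$, which is nonzero in $R$. So $T$ also acts effectively on $C_0$. The weight decomposition of $R$ is \eqref{eq:R}.

For $0<q<d$, let $\xi_q\in\operatorname{Lie}(T)$ have weights $d-q,q,0,1$ on $u,v,z_0,z_i$. Every non-constant invariant monomial involves $u$ or one of $z_1,\dots,z_m$. Thus $\xi_q$ has positive weight on every non-constant eigenfunction on $Y$. By \eqref{eq:Omega}, $A(\xi_q)=m$.

\subsection{The Reeb field as the volume minimizer}\label{s:C2}
The weight of $\xi_q$ on $R_{a,k}$ is
\[
W=k+(d-q)a_++qa_-=k+da_-+(d-q)a .
\]
Since $\dim S_k\sim k^{m-1}/(m-1)!$, the volume $\vol(\xi_q)$ is the total mass of the measure
\begin{equation}\label{eq:measure}
\frac{k^{m-1}}{m!}\,e^{-W}\,da\,dk\qquad\text{on }\{(a,k)\in\Rbb^2\mid k\geq0,\ a\geq-k\}.
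\end{equation}
Integrating over $a\geq0$ and $a\leq0$ separately, we find that $\vol(\xi_q)=f(q)/m$, where
\[
f(q)=\frac1{d-q}+\frac{1-(1+q)^{-m}}q=\frac1{d-q}+\sum_{i=1}^m\frac1{(1+q)^i}.
\]
This function is strictly convex, satisfies $f'(0)<0$, and tends to infinity as $q\to d$. It therefore has a unique critical point $q_0\in(0,d)$.

\begin{prop}\label{p:irr}
The number $q_0$ is irrational.
\end{prop}

\begin{proof}
The equation $f'(q_0)=0$ says that $1+q_0$ is a root of
\[
X^{m+1}-(d+1-X)^2\sum_{i=1}^m iX^{m-i}\in\Zbb[X].
\]
This polynomial has degree $m$ and leading coefficient $2d$. If $m=2$, then its discriminant is $(d+1)^3(d+9)$. This is not a square, because $(d+4)^2<(d+1)(d+9)<(d+5)^2$ for $d\geq4$.

Now let $m\geq3$, and suppose that $q_0$ is rational. Then $2dq_0\in\Zbb$, and so $d(d-2q_0)\in\Zbb$. Differentiating the first expression for $f$ gives
\[
q^2(d-q)^2f'(q)=-d(d-2q)+E(q),\qquad E(q)=\frac{(d-q)^2\bigl(1+(m+1)q\bigr)}{(1+q)^{m+1}}>0 .
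\]
Hence $d(d-2q_0)>0$. Let $q_1=\frac d2-\frac1{2d}$, so that $d(d-2q_1)=1$. Since $d\geq2m$, the inequality of arithmetic and geometric means gives
\[
(d-q_1)(m+1)\leq\Bigl(q_1+\frac1d\Bigr)\Bigl(q_1+1+\frac1{2d}\Bigr)<(1+q_1)^2 .
\]
We also have $d-q_1<1+q_1$ and $1+(m+1)q_1<(m+1)(1+q_1)$. Therefore $E(q_1)<(1+q_1)^{3-m}\leq1$, so $f'(q_1)<0$ and $q_0>q_1$. Thus $0<d(d-2q_0)<1$, a contradiction.
\end{proof}

Set $\xi=\xi_{q_0}$, and let $\Ebb$ denote the average with respect to the measure \eqref{eq:measure} for $q=q_0$. The equation $f'(q_0)=0$ means that $\Ebb[a]=0$. The measure $k^{m-1}\,da\,dk$ is homogeneous of degree $n$, so $\Ebb[W]=n$. Writing $c=\Ebb[a_-]>0$, we obtain
\begin{equation}\label{eq:moments}
\Ebb[a]=0,\qquad\Ebb[k+da_-]=n,\qquad n-dc=\Ebb[k]>0 .
\end{equation}

\subsection{K-stability of the cone}\label{s:C3}

\begin{prop}\label{p:stable}
Every $T$-equivariant special degeneration of $(C_0,\xi)$ satisfies $\Fut(w)\geq0$, with equality only for product degenerations.
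\end{prop}

\begin{proof}
The field of $T$-invariant rational functions on $C_0$ is $K=\Cbb(\Pbb^{m-1})$. Let $\mu$ be the restriction of $w$ to $K$, which is trivial or divisorial. Write $A(\mu)$ for its log discrepancy on $\Pbb^{m-1}$, which is positive unless $\mu$ is trivial.

Choose a linear form $\ell\in S_1$ that does not vanish identically on the center of $\mu$, and set $\mu(h)=\mu(h/\ell^k)$ for $h\in S_k$. We have $\Cbb(C_0)=K(t_1,t_2)$, where $t_1=\ell^m$ and $t_2=u/\ell$. Being $T$-invariant, $w$ is the monomial extension of $\mu$ determined by $w(t_1)$ and $w(t_2)$. Set $\kappa=w(t_1)/m$ and $\lambda=w(t_2)+\kappa$. Since $v=g/u$, we have
\begin{equation}\label{eq:w}
w(u^{a_+}v^{a_-}h)=\lambda a+\kappa(k+da_-)+\mu(g)a_-+\mu(h),\qquad h\in S_k .
\end{equation}
By \eqref{eq:Omega}, the form $\Omega$ is a constant multiple of $t_1\,\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge\omega$, where $\omega$ is the standard volume form on the affine space $\{\ell\neq0\}\subset\Pbb^{m-1}$. Hence
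\begin{equation}\label{eq:Aw}
A(w)=m\kappa+A(\mu).
\end{equation}

The average value of $\mu/k$ over a basis of $S_k$ that is compatible with the filtration by $\mu$ converges as $k\to\infty$. Denote the limit by $S(\mu)$. We use the two inequalities
\begin{equation}\label{eq:ineq}
S(\mu)\leq\frac{A(\mu)}m,\qquad\mu(g)\leq A(\mu).
\end{equation}
The first expresses the K-semistability of $\Pbb^{m-1}$; see \cite{BJ20} for this and for the existence of the limit. The second holds because the smooth divisor $\{g=0\}$ is log canonical.

By \eqref{eq:w} and \eqref{eq:moments}, the term that is subtracted in \eqref{eq:fut} is
\[
\Ebb\bigl[\lambda a+\kappa(k+da_-)+\mu(g)a_-+S(\mu)k\bigr]=n\kappa+c\,\mu(g)+(n-dc)S(\mu).
\]
Combining this with \eqref{eq:Aw} and \eqref{eq:ineq}, we obtain
\[
\Fut(w)=\frac nmA(\mu)-c\,\mu(g)-(n-dc)S(\mu)\geq c\Bigl(\frac dm-1\Bigr)A(\mu)=c(j-1)A(\mu).
\]
As $j\geq2$, this is positive unless $\mu$ is trivial. If $\mu$ is trivial, then $\Fut(w)=0$ and \eqref{eq:w} shows that $w$ is given by a one-parameter subgroup of $T$. The degeneration is then a product.
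\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{s:C4}
By Proposition \ref{p:stable} and Theorem \ref{t:CS}, $C_0$ is a Calabi--Yau cone with Reeb field $n\xi/m$. Its link is smooth because $C_0\setminus\{o\}$ is smooth. The functions $z_0z_1^m$ and $vz_1$ have $\xi$-weights $m$ and $1+q_0$, whose ratio is irrational by Proposition \ref{p:irr}. Hence the cone has rank two, and $T$ is the complexification of the torus generated by $\xi$. The remaining hypotheses of Theorem \ref{t:CH} were checked in Section \ref{s:C1}. Thus $M$ carries an AC Calabi--Yau metric with asymptotic cone $C_0$.

It remains to compute the Euler characteristic of $M$. The locus $\{z_0=0\}\subset M$ is isomorphic to $\Cbb^m$. Its complement is the quotient of $\{uv=1+g\}$ by a free action of $\mu_m$. Scaling $u$ and $v$ oppositely shows that $\{uv=1+g\}$ has the same Euler characteristic as the Milnor fiber $\{g=-1\}$, namely $1+(-1)^{m-1}(d-1)^m$. Therefore
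\[
\chi(M)=1+\frac{1+(-1)^{m-1}(mj-1)^m}{m},
\]
which is a strictly monotone function of $j$. \qed

\begin{remark}
In the excluded case $m=2$, $j=1$, we may take $F=uv-z_0z_1z_2$. The cone $C_0$ is then toric, and its diagram is the pentagon $\alpha=\beta=1$ of Section \ref{s:B1}. This is the cone of the example in \cite{CH15}, so Theorem \ref{thmC} extends that example to all degrees and dimensions.
\end{remark}

\end{document}
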